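\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}


\begin{document}
\title{The moduli space of $\mathbb Z/2$-Godeaux surfaces, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, computer-free proof of a theorem of Dias and Rito: numerical Godeaux surfaces with torsion group $\mathbb Z/2$ have an irreducible, unirational, $8$-dimensional moduli space, and their topological fundamental group is $\mathbb Z/2$. Instead of solving the equations that govern the canonical ring, we bound the difference between two solutions, which is a small linear problem.
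\end{abstract}

\section{Introduction}

Minimal complex surfaces of general type with given invariants $\chi$ and $K^2$ are parametrized by a quasi-projective coarse moduli space \cite{Gi}. The smallest possible values are $\chi=K^2=1$. They force $p_g=q=0$, and the corresponding surfaces are the numerical Godeaux surfaces.

By Miyaoka \cite{Mi} and Reid \cite{Re}, the torsion group of such a surface is cyclic of order at most $5$. Reid classified the surfaces with torsion of order $3$, $4$ and $5$. For order $2$, Barlow \cite{Ba} gave examples with fundamental group $\mathbb Z/2$, Werner \cite{We} found an $8$-dimensional component of the moduli space, and Coughlan \cite{Co} constructed a family that was studied further in \cite{DRU}.

Catanese and Debarre \cite{CD} proved that the \'etale double cover of a $\mathbb Z/2$-Godeaux surface is mapped birationally onto an octic of $\mathbb P^3$ by its bicanonical system. They presented its canonical ring by a symmetric $6\times6$ matrix $\alpha$, subject to a rank condition which expresses the existence of the multiplication.

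Dias and Rito \cite{DR} then proved that \emph{the moduli space of $\mathbb Z/2$-Godeaux surfaces is irreducible, unirational and of dimension $8$, and all these surfaces have fundamental group $\mathbb Z/2$}. They reduce $\alpha$ to a few normal forms and solve the rank condition for each one with Magma, as a system of $876$ equations in $394$ unknowns. Further machine calculations bound the dimensions of the special families. We know of no other proof.

Here we prove their theorem (Corollary \ref{main}) without solving the rank condition. In a normal form, the only unknown entries of $\alpha$ are three quadrics and a quartic, all in the first row and column. We subtract the conditions satisfied by two such matrices and get two statements about a fixed $3\times3$ matrix of linear forms. The first leaves at most $6$ parameters for the quadrics, and the second at most $2$ for the quartic. So each normal form has a parameter set that injects into $\mathbb A^8$. Since every component of the moduli space has dimension at least $8$, we never have to check that given parameters define a surface. For the same reason we do not obtain the explicit equations of \cite{DR}.

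The symmetric presentation and the rank condition come from \cite{Ca1,CD}; see also \cite{MP}. The normal form of Theorem \ref{normal} is a rearrangement of \cite[Theorem 4]{DR}, and as there, following an idea of Reid, we find it by starting on the canonical curve. The use of Kuranishi's bound to discard small families is also taken from \cite{DR}. All that we need about $\alpha$ is proved below, and no result of \cite{DR} is used. The main new step is Proposition \ref{difference}.

\section{Known results}\label{known}

Let $Y$ be the canonical model of a numerical Godeaux surface with torsion group $\{0,\eta\}$. Let $X\to Y$ be the \'etale double cover given by $\eta$, with involution $\sigma$. Then $X$ is the canonical model of a regular surface with $K^2=2$ and $p_g=1$. Its canonical ring $\cR$ has eigenspaces
$$\cR_n^+=H^0(Y,nK_Y),\qquad \cR_n^-=H^0(Y,nK_Y+\eta).$$
The eigenvalue of an eigenvector of $\sigma$ is called its \emph{sign}. We write $\cM$ for the moduli space of $\mathbb Z/2$-Godeaux surfaces.

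We use the following facts.
\begin{itemize}
\item[(1)] Being the canonical ring of a regular surface, $\cR$ is a $3$-dimensional Gorenstein domain. We have $\cR_1^+=0$, $\dim\cR_1^-=1$ and, by Riemann--Roch, $\dim\cR_n^\pm=1+\binom n2$ for $n\ge2$.
\item[(2)] The system $|2K_X|$ defines a birational morphism onto an octic surface $\Sigma\subset\mathbb P^3$ \cite[Proposition 1.1, Theorem 6.1]{CD}.
\item[(3)] The canonical system of an integral projective Gorenstein curve of arithmetic genus $2$ has no base points \cite[\S1]{Ha}.
\item[(4)] Every irreducible component of $\cM$ has dimension at least $10\chi-2K^2=8$, and minimal surfaces in the same connected component are diffeomorphic (\cite{Ku}, see \cite{Ca2}).
\item[(5)] There is a numerical Godeaux surface with fundamental group $\mathbb Z/2$ \cite{Ba}. In particular $\cM\neq\emptyset$.
\end{itemize}

Choose bases $x$ of $\cR_1^-$, then $y_0=x^2,\,y$ of $\cR_2^+$, and $y_1,y_2$ of $\cR_2^-$. We regard $\cR$ as a module over the graded polynomial rings
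$$\cA=\C[x,y,y_1,y_2],\qquad \cB=\C[x,y_1,y_2].$$
The even part $\cS=\C[y_0,y,y_1,y_2]$ of $\cA$ is the coordinate ring of $\mathbb P^3$, and the odd part is $x\cS$. Degrees are always taken in $\cA$. Thus \emph{linear forms}, \emph{quadrics}, \dots\ are the elements of $\cS$ of degree $2,4,\dots$.

\section{The matrix $\alpha$}

\begin{proposition}\label{presentation}
The $\cB$-module $\cR$ has a basis $1,y,z_0,z_1,z_2,z_3,t,yt$, where $\deg z_i=3$, $\deg t=4$, the elements $z_2,z_3$ are invariant and $z_0,z_1,t$ are anti-invariant.

The $\cA$-linear relations among the entries of $g=(1,z_0,z_1,z_2,z_3,t)^T$ are generated by the rows of a symmetric $6\times 6$ matrix $\alpha$. Its entry $\alpha_{ij}$ has degree $8-\deg g_i-\deg g_j$ and sign opposite to that of $g_ig_j$. Moreover $\det\alpha$ is an equation of $\Sigma$, and it generates the kernel of $\cA\to\cR$.
\end{proposition}

\begin{proof}
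The Cartier divisor $C=\{x=0\}\subset Y$ has $K_YC=1$, so it is an integral Gorenstein curve, of arithmetic genus $2$. As $H^0(K_Y)=H^1(K_Y)=0$, the sections $y_1,y_2$ restrict to a basis of $H^0(\omega_C)$. By (3) the sections $x,y_1,y_2$ have no common zero. By (1), $\cR$ is then free over $\cB$, and $\overline\cR=\cR/(x,y_1,y_2)$ is an Artinian Gorenstein ring.

Record signs by a symbol $\epsilon$ with $\epsilon^2=1$. Multiplying the Hilbert series of $\cR$ by $(1-\epsilon\theta)(1-\epsilon\theta^2)^2$ gives that of $\overline\cR$, namely
$$1+\theta^2+2(1+\epsilon)\theta^3+\epsilon\theta^4+\epsilon\theta^6 .$$
The pairing $\overline\cR_2\times\overline\cR_4\to\overline\cR_6$ is perfect, so there is a basis as stated. Call it $(w_i)$.

Let $\tau:\cR\to\cB$ be the coefficient of $yt$. It lowers degrees by $6$ and reverses signs. The bilinear form $\tau(ww')$ is perfect on $\overline\cR$, hence on $\cR$. Let $(w_i^*)$ be the dual basis. The $\cA$-linear relations are generated by the rules for multiplying the $w_i^*$ by $y$. Written in the generators $w_j$, these rules form the symmetric matrix
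$$\bigl(\,y\,\tau(w_i^*w_j^*)-\tau(yw_i^*w_j^*)\,\bigr),$$
whose entries have the required degrees and signs. Since $(yt)^*=1$, the block indexed by $y,yt$ is $\left(\begin{smallmatrix}*&-1\\-1&0\end{smallmatrix}\right)$. It is invertible over $\cA$, and splitting it off leaves $\alpha$.

Finally, $\det\alpha$ is an octic form that cuts out the support of $\cR$, so the last assertion follows from (2).
\end{proof}

The next lemma rules out all the degenerate matrices that we meet.

\begin{lemma}\label{hilbert}
Let $\mathfrak a\subset\cA$ be an ideal generated by homogeneous eigenvectors, with $\dim\cA/\mathfrak a\le2$. There are integers $k,k'$ such that, for all large $n$, both eigenspaces of $(\cR/\mathfrak a\cR)_n$ have dimension $kn+k'$.
\end{lemma}

\begin{proof}
The subscheme of $X$ defined by $\mathfrak a$ is the preimage of a subscheme $W\subset Y$ of dimension at most $1$. For large $n$ the two dimensions are $\chi(W,nK_Y)$ and $\chi(W,nK_Y+\eta)$. Here $K_Y$ and $\eta$ are line bundles and $\eta$ is torsion, so both equal $n\deg(K_Y|_W)+\chi(\mathcal O_W)$.
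\end{proof}

\begin{theorem}\label{normal}
The variables and generators can be chosen so that
\begin{equation}\label{alpha}
\alpha=\left(\begin{array}{c|cccc|c}
h&0&xq_1&xq_2&xq_3&Q\\ \hline
0&p_0&p_1&y&0&x\\
xq_1&p_1&p_2&\gamma x^2&y&0\\
xq_2&y&\gamma x^2&p_2&-p_1&0\\
xq_3&0&y&-p_1&p_0&0\\ \hline
Q&x&0&0&0&0
\end{array}\right),\qquad Q=y^2+p_1^2-p_0p_2 .
\end{equation}
Here $h$ is an anti-invariant quartic, $q_1,q_2,q_3$ are quadrics of signs $-,+,+$, and the remaining data are given by one column of the table
$$
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
(p_0,p_1,p_2)&(y_2,y_1,y_2)&(0,y_1,y_2)&(y_1,0,y_2)&(y_1,y_2,0)\\
\gamma&0\text{ or }1&0\text{ or }1&1&1
\end{array}
$$
\end{theorem}

We call $(i,\gamma)$ the \emph{type} of $\alpha$. There are six types.

\begin{proof}
Each row operation below is accompanied by the same column operation, and amounts to a change of generators. Degrees and signs force the last row of $\alpha$ to be $(Q,\lambda_0x,\lambda_1x,0,0,0)$, with $Q$ an invariant quadric and $\lambda_0,\lambda_1\in\C$. They force the central block to be
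$$N=\begin{pmatrix}P&yE+x^2E'\\ (yE+x^2E')^T&P'\end{pmatrix},\qquad P=\begin{pmatrix}p_0&p_1\\p_1&p_2\end{pmatrix},$$
with $E,E'$ constant and $P,P'$ linear in $y_1,y_2$.

The last row is the only relation of degree $4$, and $y^2=0$ in $\overline\cR$, so $y^2$ occurs in $Q$. We have $(\lambda_0,\lambda_1)\ne0$, because $\Sigma$ lies on no quadric. The matrix $E$ is invertible, because $\overline\cR_5=0$. By linear changes of $t$, then of $z_0,z_1$, then of $z_2,z_3$, we make $Q$ monic in $y$, $(\lambda_0,\lambda_1)=(1,0)$ and $E=I$.

\medskip\noindent{\bf Step 1: the matrix modulo $x$.}
In $\cR/(x)$ we have
$$y^2=D(y_1,y_2),\qquad P\binom{z_0}{z_1}=-y\binom{z_2}{z_3},\qquad P'\binom{z_2}{z_3}=-y\binom{z_0}{z_1},$$
where $Q\equiv y^2-D \pmod x$. Hence $P'P=D\cdot I$. The curve $\{x=0\}\subset X$ is \'etale over $C$, hence reduced, so $D\ne0$.

We claim that $p_0,p_1,p_2$ span $\langle y_1,y_2\rangle$. If not, we may assume that they are multiples of $y_1$. Take $\mathfrak a=(x,y,y_1)$. The columns of $z_0,z_1$ vanish modulo $\mathfrak a$, so $y_2^nz_0,y_2^nz_1$ are independent in $\cR/\mathfrak a\cR$, and they have the same sign. But each large even degree is spanned by two elements $y_2^{n+2},y_2^nt$ of opposite signs. This contradicts Lemma \ref{hilbert}.

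Thus the entries of $\adj P$ have no common factor, and $(\det P)P'=D\adj P$ gives $P'=\kappa\adj P$ with $\kappa\in\C^*$.

For an invertible $G=\left(\begin{smallmatrix}1&b\\0&b'\end{smallmatrix}\right)$, congruence by $\Diag(1,G,(G^T)^{-1},1)$ preserves the last row and $E$. It replaces $P$ by $GPG^T$ and $\kappa$ by $\kappa/b'^2$. So we may take $\kappa=1$, and then $D=\det P$. With $b'=1$ we can still make the change
$$(p_0,p_1,p_2)\mapsto(p_0+2bp_1+b^2p_2,\ p_1+bp_2,\ p_2).$$
If $p_1,p_2$ are independent, we use it to get $p_0=dp_2$ with $d\in\C$. Otherwise we get $p_1=0$ or $p_2=0$.

\medskip\noindent{\bf Step 2: the terms divisible by $x$.}
Adding multiples of $x$ times the last row to the rows of $z_2,z_3$ changes the first row of $E'$ at will. We arrange $E'=\left(\begin{smallmatrix}e&0\\ \gamma&e\end{smallmatrix}\right)$ and take $y+ex^2$ as the new $y$. Now $Q=y^2-\det P+x^2l$ for an invariant linear form $l$. We remove $l$ by subtracting $xl$ times the row of $z_0$ from the first row. The second entry of the first row has odd degree, so we can clear it with a multiple of the last row. This gives (\ref{alpha}).

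\medskip\noindent{\bf Step 3: if $p_1,p_2$ are dependent, then $\gamma\ne0$.}
Suppose $\gamma=0$ and take $\mathfrak a=(y,p_1,p_2)$, so that $\cA/\mathfrak a=\C[x,p_0]$. Modulo $\mathfrak a$, the rows of $z_1,z_2$ vanish outside the first column, while the principal minor indexed by $z_0,z_3,t$ is $-x^2p_0\neq0$. So $\cR/\mathfrak a\cR$ has rank $\rho\in\{1,2,3\}$ over $\C[x,p_0]$, and its Hilbert function grows like $\rho n/2$. Lemma \ref{hilbert} gives $\rho=4k$, a contradiction.

\medskip\noindent{\bf Step 4: scaling.}
For $r,s\in\C^*$, congruence by $\Diag\bigl(\frac1{rs},\frac1s,s,s,\frac1s,rs\bigr)$ gives again a matrix of the form (\ref{alpha}), with respect to
\begin{equation}\label{scaling}
x'=rx,\qquad y'=y,\qquad (p_0',p_1',p_2')=(s^{-2}p_0,\,p_1,\,s^2p_2),\qquad \gamma'=s^2r^{-2}\gamma .
\end{equation}
(We rescale the whole vector of generators to keep its first entry equal to $1$.) So we may take $d,\gamma\in\{0,1\}$. Finally we use two of the $p_j$ as $y_1,y_2$.
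\end{proof}

\section{The equations}

Fix a type. We call a matrix (\ref{alpha}) of this type \emph{admissible} if it comes from a $\mathbb Z/2$-Godeaux surface. Put $q=(q_1,q_2,q_3)^T$ and write
$$
\alpha=\begin{pmatrix}h&c^T\\c&\alpha'\end{pmatrix},\qquad
c=\begin{pmatrix}0\\xq\\Q\end{pmatrix},\qquad
\alpha'=\begin{pmatrix}p_0&a^T&x\\a&A&0\\x&0&0\end{pmatrix},
$$
where
$$
a=\begin{pmatrix}p_1\\y\\0\end{pmatrix},\qquad
A=\begin{pmatrix}p_2&\gamma y_0&y\\ \gamma y_0&p_2&-p_1\\y&-p_1&p_0\end{pmatrix}.
$$
Only $q$ and $h$ depend on the surface. In all six types the cubic
$$\Delta:=\det A=-p_2Q-\gamma y_0(\gamma y_0p_0+2p_1y)$$
is nonzero and anti-invariant.

Let $e_1,e_2,e_3$ be the standard basis of $\cA^3$, and let $\iota$ be the $5\times3$ matrix of the inclusion of the three middle coordinates. We need the following form of the rank condition of \cite{Ca1}.

\begin{lemma}\label{ring}
If $\alpha$ is admissible, then for $j=1,2,3$ there are a $5\times5$ matrix $m$ and a vector $b$ over $\cA$ such that
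\begin{equation}\label{rc}
\iota e_jc^T+m\alpha'\ \text{ is symmetric},\qquad h\,\iota e_j+mc=\alpha'b .
\end{equation}
Their entries are homogeneous. In the first four columns of $m$, the last row has degree $2$ and the other rows have degree $3$.
\end{lemma}

\begin{proof}
Choose a matrix $M$ over $\cA$ with $z_jg=M^Tg$ and $\deg M_{kl}=3+\deg g_l-\deg g_k$. Over the fraction field of $\cR$, the matrix $\alpha$ is symmetric and kills $g$, so $\adj\alpha$ is a multiple of $gg^T$. Hence $M^T\adj\alpha$ is symmetric over $\cR$. By Proposition \ref{presentation},
$$M^T\adj\alpha-(\adj\alpha)M=(\det\alpha)\,\Theta$$
for a matrix $\Theta$ over $\cA$. Multiplying by $\alpha$ on both sides gives $\alpha M^T-M\alpha=\alpha\Theta\alpha$. Replace $M$ by $M+\frac12\alpha\Theta$. Then still $z_jg=M^Tg$, and now $M\alpha$ is symmetric.

There are no relations in degree $3$, so $M=\left(\begin{smallmatrix}0&b^T\\ \iota e_j&m\end{smallmatrix}\right)$. The symmetry of $M\alpha$ is exactly (\ref{rc}).
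\end{proof}

\subsection{The matrix $A$}

Let $V$ be the space of triples of quadrics of signs $-,+,+$. It has dimension $4+6+6=16$. Let $V_0\subset V$ be the $6$-dimensional subspace of vectors $Al$, where $l$ is a triple of linear forms of signs $+,-,-$. Define
$$\cU=\cS[u_1,u_2,u_3]/(\text{entries of }A-uu^T),\qquad V_1=\{q\in V:\ q\times u=0\text{ in }\cU^3\},$$
where $u=(u_1,u_2,u_3)^T$ and $\times$ is the vector product. Since $Al=(u^Tl)\,u$ over $\cU$, we have $V_0\subset V_1$.

The ring $\cU$ describes the points where $A$ has rank at most $1$. For type $(1,1)$ these are the four nodes of the cubic surface $\Delta=0$. The reason to look at them is that they give triple points of $\Sigma$, cf.\ \cite{MP}.

\begin{lemma}\label{cubic}
We have $\dim V_1/V_0\le6$. The module $L=\cS^3/A\cS^3$ has endomorphism ring $\cS/(\Delta)$.
\end{lemma}

\begin{proof}
In $\cU$ we have $(p_0,p_1,p_2,y)=(u_3^2,-u_2u_3,u_2^2,u_1u_3)$. Therefore
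$$\cU=\C[y_0,u_1,u_2,u_3]/(u_1^2-u_2^2,\ u_1u_2-\gamma y_0,\ \omega),$$
with $\omega=u_3^2-u_2^2,\ u_3^2,\ u_2u_3,\ u_2^2$ for $i=1,2,3,4$, respectively.

We must show that $q\mapsto q\times u$ has rank at least $4$ on $V$. Its first component does not involve $q_1$. So it is enough that each of the maps
$$\varphi(q_2,q_3)=q_2u_3-q_3u_2,\qquad \psi(q_1)=(q_1u_2,\,q_1u_3)$$
has rank at least $2$.

\medskip\noindent{\bf Case $\gamma=1$.}
Here $\cU=F\oplus u_1F$ with $F=\C[u_2,u_3]/(\omega)$, whose graded pieces $F_n$ (in the usual grading) have dimension $2$ for $n\ge1$. The invariant linear forms map onto $u_1F_1$, and the anti-invariant ones onto $F_2$. So $q_2,q_3$ take all values in $F_4$, and the image of $\varphi$ is $F_5$. Likewise $q_1$ takes all values in $u_1F_3$. No nonzero element of $F$ is killed by both $u_2$ and $u_3$, so $\psi$ has rank $2$.

\medskip\noindent{\bf Case $\gamma=0$.}
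Here $i\le2$ and $\cU=F[y_0]$, where now $F=\C[u]/(u_1^2-u_2^2,u_1u_2,\omega)$ is a complete intersection with Hilbert function $1,3,3,1$. In $F$ we have $u_2^3=u_2u_3^2=0$, and every cubic monomial is a multiple of $u_2^2u_3$, which is therefore nonzero. The image of $\varphi$ contains $y_0^2u_2$ and $y_0^2u_3$, and
$$\psi(y_0p_1)=(-y_0u_2^2u_3,\,0),\qquad \psi(y_0p_2)=(0,\,y_0u_2^2u_3).$$

This proves the first assertion. In both cases $\dim\cU=1$. So the locus $\Gamma\subset\Spec\cS$ where $A$ has rank at most $1$ has codimension at least $2$ in the hypersurface $\Spec\cS/(\Delta)$. Outside $\Gamma$, the module $L$ is locally isomorphic to $\cS/(\Delta)$, so there an endomorphism of $L$ is multiplication by a unique regular function. This function extends uniquely over $\Gamma$, because a hypersurface is Cohen--Macaulay. The module $L$ has projective dimension $1$ over $\cS$, so it has no sections supported on $\Gamma$. Hence the endomorphism is multiplication by that function everywhere.
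\end{proof}

\subsection{The difference of two solutions}

We pass from $\alpha'$ to $A$ by means of
$$\pi=\bigl(\,0\ \big|\ I_3\ \big|\ {-a/x}\,\bigr),\qquad v=(Q/x,\,0,\,0,\,0,\,-p_0Q/x^2)^T,\qquad f=x^2q-Qa .$$
Direct multiplication gives
\begin{equation}\label{identities}
\pi\iota=I_3,\qquad \pi\alpha'=A\iota^T,\qquad c=\iota f/x+\alpha'v .
\end{equation}
In particular $\iota^T\alpha'^{-1}\iota=A^{-1}$. We also have $\iota^Tv=0$, $v^T\alpha'v=-p_0Q^2/x^2$ and $\det\alpha'=-x^2\Delta$. So the formula $\det\alpha=(h-c^T\alpha'^{-1}c)\det\alpha'$ becomes
\begin{equation}\label{octic}
\det\alpha=f^T(\adj A)f-(x^2h+p_0Q^2)\,\Delta .
\end{equation}

\begin{proposition}\label{difference}
Let $(q,h)$ and $(\tilde q,\tilde h)$ give admissible matrices of the same type.
\begin{itemize}
\item[{\rm(a)}] We have $q-\tilde q\in V_1$.
\item[{\rm(b)}] If $q=\tilde q$, then $h-\tilde h\in\langle y_0\Delta,\,y\Delta\rangle$.
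\end{itemize}
\end{proposition}

\begin{proof}
Put $\delta q=q-\tilde q$ and $\delta h=h-\tilde h$. Fix $j$, and let $m$ and $b$ now denote the differences of the matrices and vectors that Lemma \ref{ring} provides for the two surfaces.

(a) By (\ref{rc}),
\begin{equation}\label{sym5}
x\,\iota e_j(\iota\,\delta q)^T+m\alpha'\quad\text{is symmetric.}
\end{equation}
Modulo $x$ we have $\alpha'=\Diag(N,0)$, and $\det N\ne0$ since it contains $y^4$. The last column of $m\alpha'$ vanishes modulo $x$, hence so does its last row. It follows that the first four entries of the last row of $m$ are divisible by $x$. They have degree $2$, so they are divisible by $x^2$. Entries of degree $3$ are always divisible by $x$. Thus
\begin{equation}\label{divisible}
m\iota\ \text{ is divisible by $x$, and its last row by $x^2$.}
\end{equation}
Consequently $\pi m\iota=x\Lambda_j$ for a $3\times3$ matrix $\Lambda_j$ of linear forms. Multiply (\ref{sym5}) by $\pi$ on the left and by $\pi^T$ on the right, use (\ref{identities}), and divide by $x$. We find that
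\begin{equation}\label{sym3}
e_j\,\delta q^T+\Lambda_jA\quad\text{is symmetric.}
\end{equation}
Over $\cU$ we have $\Lambda_jA=(\Lambda_ju)u^T$, so (\ref{sym3}) says that $e_j\times\delta q+(\Lambda_ju)\times u=0$. Taking the scalar product with $u$ shows that the $j$-th component of $\delta q\times u$ vanishes. This holds for $j=1,2,3$, which proves (a).

(b) Now $\delta q=0$, so $m\alpha'=\alpha'm^T$ and $\Lambda_jA=A\Lambda_j^T$. By the second equality, $\Lambda_j$ induces an endomorphism of $L$. By Lemma \ref{cubic}, it is multiplication by a linear form $l_j$.

From (\ref{rc}) we get $\delta h\,\iota e_j+mc=\alpha'b$. Substitute $c=\iota f/x+\alpha'v$ and multiply by $\pi$:
$$\delta h\,e_j+\Lambda_jf=A\bigl(\iota^Tb-(m\iota)^Tv\bigr).$$
By (\ref{divisible}), the vector in brackets is polynomial. Its entries have degree $6$, so they lie in $\cS$. Hence
\begin{equation}\label{inL}
\delta h\,e_j+l_jf=0\quad\text{in }L,\qquad j=1,2,3 .
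\end{equation}

Let $l=(l_1,l_2,l_3)^T$. Since $\sum_jA_{kj}e_j=0$ in $L$, equation (\ref{inL}) shows that each entry $\xi$ of $Al$ satisfies $\xi f\in A\cS^3$. Then $\Delta$ divides $\xi(\adj A)f$, and so by (\ref{octic}) it divides $\xi\det\alpha$. But $\det\alpha$ is an irreducible octic, $\Delta$ is a cubic and $\xi$ is a quadric. So $\xi=0$. This means $Al=0$, hence $l=0$.

By (\ref{inL}), $\delta h$ now kills $L$, so by Lemma \ref{cubic} it is $\Delta$ times a linear form. This form is invariant, because $\delta h$ and $\Delta$ are both anti-invariant.
\end{proof}

\section{The moduli space}

Let $\cM_i^\gamma\subset\cM$ be the set of surfaces that have a matrix of type $(i,\gamma)$. By Theorem \ref{normal}, these six sets cover $\cM$.

\begin{theorem}\label{strata}
The sets $\cM_i^\gamma$ are constructible. Apart from a subset of dimension at most $7$, the set $\cM_1^1$ is covered by the image of at most one rational variety of dimension $8$. The other five sets have dimension at most $7$.
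\end{theorem}

\begin{proof}
Fix a type and a complement $V'$ of $V_0$ in $V$. Given $Al\in V_0$, add $xl_j$ times the row of $z_j$ to the first row of $\alpha$, for $j=1,2,3$, and clear the second entry again with the last row. With the same operations on columns, this replaces $q$ by $q+Al$ and preserves both the form (\ref{alpha}) and $\det\alpha$. So we may require $q\in V'$.

Let $Z$ be the set of pairs $(q,h)$ with $q\in V'$ that give an admissible matrix. Such a pair determines the surface: $X$ is the normalization of $\{\det\alpha=0\}$, and $\sigma$ is induced by changing the signs of $y_1,y_2$. We obtain a map $\mu:Z\to\cM$ with image $\cM_i^\gamma$.

The pairs $(X,\sigma)$ form a bounded family. The choices of variables, generators and matrix for the members of this family are parametrized by a scheme of finite type, whose image is the graph of $\mu$. By Chevalley's theorem this graph is constructible. As we are in characteristic $0$, the set $Z$ is then a finite disjoint union of irreducible locally closed \emph{pieces}, on each of which $\mu$ is a morphism.

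Choose a linear map $\phi$ from the space of quartics to $\C^2$ that is injective on $\langle y_0\Delta,y\Delta\rangle$. By Proposition \ref{difference}(a), all the vectors $q$ that occur lie in one translate of $V_1\cap V'$, which has dimension at most $6$ by Lemma \ref{cubic}. By Proposition \ref{difference}(b), the linear map $(q,h)\mapsto(q,\phi(h))$ is injective on $Z$. So it gives an injection
$$Z\longrightarrow\mathbb A^8 .$$
Hence every piece has dimension at most $8$, and a piece of dimension $8$ is birational to $\mathbb A^8$. There is at most one such piece, since the images of two would meet. This proves the assertion on $\cM_1^1$.

Each of the other types is preserved by a one-parameter group of scalings (\ref{scaling}): take $s=1$ if $\gamma=0$, and $s=r$ if $\gamma=1$ and $i\ne1$. This group multiplies $y_0/y$ by $r^2$, so it has infinite image in $\mathrm{PGL}_4$. The stabilizer of $\Sigma$ in $\mathrm{PGL}_4$ is finite, since it embeds in $\operatorname{Aut}(X)$. Thus a single surface yields infinitely many octics $\{\det\alpha=0\}$ of the given type. All nonempty fibres of $\mu$ are therefore infinite, and $\dim\mu(Z)\le7$.
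\end{proof}

\begin{corollary}\label{main}
The space $\cM$ is irreducible, unirational and of dimension $8$. Every numerical Godeaux surface with torsion group $\mathbb Z/2$ has topological fundamental group $\mathbb Z/2$.
\end{corollary}

\begin{proof}
By (4) and (5) of Section \ref{known}, $\cM$ is nonempty and all its components have dimension at least $8$. So the rational variety of Theorem \ref{strata} exists, and every component of $\cM$ is the closure of its image. This proves the first assertion.

In particular $\cM$ is connected. By (4), all the surfaces it parametrizes are diffeomorphic to the surface in (5), whose fundamental group is $\mathbb Z/2$.
\end{proof}

\end{document}
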